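\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Res}{Res}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\WW}{\mathfrak W}
\newcommand{\LL}{\mathbb L}
\newcommand{\uu}{\mathfrak u}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bfm}{\mathbf m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
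\newtheorem*{applemma}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Heat trace and spectral action\\ on all irreducible quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every irreducible quantum flag manifold and for every $0<q<1$, we prove that the heat trace of the Dolbeault--Dirac operator equals the sum of its small-time expansion for all $t>0$. The same holds for every invariant elliptic operator, and for traces localized by pseudodifferential operators. We deduce that the dimension spectrum exists, expand the spectral action of every inner fluctuation to all orders, and express the leading coefficient through the degree of the flag variety. No eigenvalue is computed. The proof rests on the boundedness of multiplicities, and an example on $SU_q(2)$ shows that the conclusion can fail without it.
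\end{abstract}

\section{Introduction}

On a closed manifold, the zeta-function of a positive elliptic operator is meromorphic and its heat trace has an expansion at small times \cite{Seeley}. The proof does not require knowing any eigenvalue. In noncommutative geometry these statements become hypotheses. The existence of a dimension spectrum \cite{CM} and the expansion of the spectral action \cite{CC} must be verified for each space. For $q$-deformed spaces with exponentially growing spectrum, this has been done from explicit formulas for the eigenvalues and for the representation (see \cite{EI}).

The model case is the standard Podle\'s sphere with the Dirac operator of \cite{DS}. Eckstein, Iochum and Sitarz \cite{EIS} found that its zeta-function has a two-dimensional lattice of double poles and that its heat trace starts with $\log^2t$. They also showed that the expansion converges to the heat trace for every $t>0$. They asked which operators admit such an exact formula, and what geometry is recorded by the leading terms. Criteria for exactness in terms of a given spectrum or zeta-function were later obtained in \cite{EZ}.

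The Podle\'s sphere is the smallest irreducible quantum flag manifold. The family also contains the quantum Grassmannians, quadrics, Lagrangian and orthogonal Grassmannians, and two exceptional spaces. Each member carries a canonical differential calculus \cite{HK} and a Dolbeault--Dirac operator \cite{Kr,KTS}. The spectrum of this operator has been analysed for projective spaces \cite{DD,DOS} and for the three-dimensional quadric \cite{Ma19,DOW}, but the usual reduction to a Casimir by Parthasarathy's formula is not available in general \cite{Ma17}. A Weyl law for a Casimir operator and a weighted trace is proved in \cite{Ma15}. We know of no heat trace expansion for these Dirac operators beyond the sphere.

The purpose of this paper is to treat the whole family. Let $X$ be an irreducible flag manifold of complex dimension $n$, and let $\DD$ be the Dolbeault--Dirac operator of its quantization. We prove that there are an integer $b\ge1$ and periodic functions $h_{m,j}$ such that
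\begin{equation}\label{intro}
\Tr e^{-t|\DD|}=\sum_{m=0}^\infty\sum_{j=0}^{2n}h_{m,j}(\log t)\,t^{m/b}\log^jt\quad\text{for all }t>0,
\qquad |h_{m,j}|\le\frac{C^{m+1}}{\Gamma(1+m/b)}.
\end{equation}
The top coefficient $h_{0,2n}$ is the constant $2^n(\deg X/n!)^2(\log q_\theta)^{-2n}$, where $\deg X$ is the degree of the minimal projective embedding and $q_\theta$ is the deformation parameter of a long root. An exact formula holds more generally for $\Tr(Be^{-t|P|})$, where $P$ is any invariant elliptic operator on any homogeneous bundle and $B$ is any pseudodifferential operator. The only property of $X$ needed for this is that it is a spherical homogeneous space.

The method replaces eigenvalues by traces. On the isotypic component of highest weight $\lambda$, traces of differential operators are sums of powers of $q$ over lattice polytopes. When the multiplicities are bounded, this forces the characteristic polynomial of $P$ to depend analytically on $q^\lambda$, up to and including infinity.

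\medskip

Section \ref{s:triple} introduces the operators and checks that $\DD$ is elliptic. Section \ref{s:dim} contains the study of traces and the continuation of zeta-functions. The exact formula, its leading term and the counterexample are in Section \ref{s:heat}. Section \ref{s:action} deals with the spectral action and its fluctuations. A lemma on Verma modules is proved in the Appendix.

\section{Spectral triple}\label{s:triple}

\subsection{Elliptic operators}

Let $G$ be a compact, simply connected, simple Lie group of rank $r$ with $N$ positive roots. We write $\PP\supset\PP_+$ for the integral and dominant weights, $\WW$ for the Weyl group, $\rho$ for the Weyl vector and $\theta$ for the highest root, and we put $w\cdot\lambda=w(\lambda+\rho)-\rho$. Short roots have square length $2$. Constants $C,c>0$ may change from line to line and never depend on $\lambda$.

Fix $0<q<1$. Let $U=U^+U^0U^-$ be the quantized enveloping algebra, generated by $E_i,F_i$ and $K_\kappa$ ($\kappa\in\PP$), with the conventions of \cite{Jan}:
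\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=K_iF_i .
\]
Modules are of type 1, $V_\lambda$ is the simple module of highest weight $\lambda\in\PP_+$, and $V[\nu]$ denotes a weight space. Let $U^{\rm fin}$ be the locally finite part of $U$ for the action $\ad(x)u=x_{(1)}uS(x_{(2)})$. We use the following standard facts \cite{JL,VY}.
\begin{itemize}
\item[(U1)] For each $\kappa\in\PP$, some central element acts on every $V_\lambda$ by $\sum_{w\in\WW}q^{-2(\lambda+\rho,w\kappa)}$.
\item[(U2)] $U^{\rm fin}$ contains $K:=K_{-2\rho}$ and maps onto each $\End V_\lambda$. Each of its isotypic components is a finitely generated module over the centre. The functional $u\mapsto\Tr(uK)$ on $\End V_\lambda$ is $\ad$-invariant.
\end{itemize}

Let $\OO=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ be the algebra of matrix coefficients, with Haar state $h$ and scalar product $h(f^*g)$. It acts on itself by left multiplication, by bounded operators. There are two commuting actions of $U$ on $\OO$,
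\[
(xf)(x')=f(x'x),\qquad (R_xf)(x')=f(xx').
\]
The first is a $*$-representation on the factors $V_\lambda$. The operator $R_x$ is the transpose of $x$ on the factors $V_\lambda^*$.

A set $I$ of simple roots defines a Levi subgroup $L$, a flag manifold $X=G/L$, and the subalgebra $U_L$ generated by $U^0$ and the $E_i,F_i$ with $\alpha_i\in I$. The quantum flag manifold is the algebra of invariants $\A=\OO^{U_L}$. Given a finite-dimensional unitary $U_L$-module $W$, let $\HH$ be the completion of
\[
(W\otimes\OO)^{U_L}=\bigoplus_{\lambda\in\PP_+}V_\lambda^*\otimes M_\lambda,\qquad M_\lambda=(W\otimes V_\lambda)^{U_L}.
\]
Let $\Pi_\lambda$ be the projection on the summand of index $\lambda$. We put $\Pi_\lambda=0$ and $M_\lambda=0$ if $\lambda$ is not dominant. The dimensions of the $M_\lambda$ are the classical ones. Our standing assumption is that $X$ is \emph{spherical}, that is, a Borel subgroup of $G_\C$ has an open orbit in $G_\C/L_\C$. It is used only through its consequence
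\begin{equation}\label{S}
\dim M_\lambda\le\dim W\quad\text{for all }\lambda.
\end{equation}
All irreducible flag manifolds are spherical, and so are the spaces $SO(2m+1)/U(m)$ and $Sp(m)/(U(1)\times Sp(m-1))$ \cite{Kraemer}.

Let $\Diff$ be the algebra of operators on $W\otimes\OO$ that commute with $U_L$ and are finite sums of terms $T\otimes ax$, with $T\in\End W$, $a\in\OO$ and $x\in U$. It contains $\A$ and preserves $(W\otimes\OO)^{U_L}$. Each $B\in\Diff$ is \emph{banded}: $\Pi_{\lambda+\nu}B\Pi_\lambda=0$ unless $\nu$ lies in a finite set independent of $\lambda$. Moreover $\|B\Pi_\lambda\|$ grows at most exponentially in $\lambda$. The subalgebra $\Diff^G=\Diff\cap(\End W\otimes U)$ of invariant operators acts on each $M_\lambda$.

\begin{definition}
Let $\omega\ne0$ be a dominant element of $\PP\otimes\mathbb Q$. A symmetric operator $P\in\Diff^G$ is \emph{elliptic of order $\omega$} if, for all but finitely many $\lambda$,
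\[
c\,q^{-(\lambda,\omega)}\le|P|\le C\,q^{-(\lambda,\omega)}\quad\text{on }M_\lambda .
\]
We let all powers of $|P|$ vanish on $\ker P$. The algebra $\Psi$ of \emph{pseudodifferential operators} is generated by $\Diff$, $|P|$ and $|P|^{-1}$.
\end{definition}

Since $\dim V_\lambda$ grows polynomially, $|P|^{-s}$ is trace-class for $\Re s>0$.

\subsection{The Dolbeault--Dirac operator}

Suppose that $X$ is irreducible. This means that $I$ omits one simple root $\alpha_\times$, whose coefficient in $\theta$ is $1$. This root is long. Put $n=\dim_\C X$ and $q_\theta=q^{(\theta,\theta)/2}$.

We recall some facts from \cite{Zw,KTS}. The space $\uu=\ad(U_L)E_\times\subset U^+$ has dimension $n$. It generates a quadratic Koszul algebra $\mathcal S$, and multiplication $\mathcal S\otimes U_L^+\to U^+$ is bijective. The terms $\wedge^k\subset\wedge^{k-1}\otimes\uu$ of the Koszul complex are $U_L$-modules of dimension $\binom nk$. For a $U$-module $V$, the action $\uu\otimes V\to V$ gives a $U_L$-linear differential
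\[
\eth:\wedge^k\otimes V\to\wedge^{k-1}\otimes V .
\]
This complex is exact in positive degrees when $V$ is free over $\mathcal S$.

Choose any invariant scalar products on the $\wedge^k$ and any unitary $U_L$-module $W_0$. Put $W=W_0\otimes\bigoplus_k\wedge^k$ and
\[
\DD=\eth+\eth^*\in\Diff^G .
\]
This is the Dolbeault--Dirac operator of \cite{Kr,KTS}, twisted by $W_0$. Its commutators with $\A$ are bounded: in the coproduct of an element of $\uu$ the letter $E_\times$ goes to one leg only, and $U_L$ acts on $\A$ by the counit. For $G=SU(2)$ and $W_0$ of weight $-\rho$, it is the operator studied in \cite{EIS}.

The next estimate contains the compactness of the resolvent. For us it is a preliminary, which places $\DD$ within the scope of the later theorems. The idea that the centre acts by null-homotopic maps goes back to Casselman and Osborne \cite{CO}, and to \cite{HP} for Dirac operators.

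\begin{prop}\label{p:ell}
The operator $\DD$ is elliptic of order $\theta/2$.
\end{prop}

\begin{proof}
Put $\ell=q^{-(\lambda,\theta)/2}$. Let $u$ be a monomial in the generators with $j$ letters $E_\times$ or $F_\times$. We claim that
\begin{equation}\label{order}
\|uv\|\le C\ell^j\|v\|
\end{equation}
for all $v\in V_\lambda$ whose $U_L$-types lie in a given finite set. Elements of $U_L$ are uniformly bounded on such vectors. The letter $E_\times$, and by adjunction $F_\times$, enlarges the set of types by a finite amount, because $\uu\otimes V_\lambda\to V_\lambda$ is $U_L$-linear. Finally, the highest weights of $V_\lambda$ for the $U_{q_\theta}(\mathfrak{sl}_2)$ attached to $\alpha_\times$ are at most $(\lambda,\theta^\vee)$. So $E_\times^*E_\times$ and $F_\times^*F_\times$ are $O(\ell^2)$ on vectors of bounded weight. This proves \eqref{order}, and hence $|\DD|\le C\ell$ on $M_\lambda$.

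Grade $U$ by $\deg E_\times=1$ and $\deg F_\times=-1$, the other generators having degree $0$. Let $U_{\le2}$ be the span of the monomials with at most two letters $F_\times$. It is stable under multiplication by $U^+$ and $U_L$ on both sides, and it is a free left $\mathcal S$-module by the triangular decomposition.

Let $\Omega$ be Drinfeld's central element, the quantum trace over $V_\theta$ of the square of the braiding \cite{Dr}. Two weights of $V_\theta$ differ by at most $2$ in the coefficient of $\alpha_\times$, so $\Omega\in U_{\le2}$. Its eigenvalue on $V_\lambda$ is $\sum_\mu\dim V_\theta[\mu]\,q^{-2(\lambda+\rho,\mu)}\ge c\ell^4$. Since $\Omega$ has degree $0$, there is $\Omega_L\in U_L$ with $\Omega-\Omega_L\in\uu\,U_{\le2}$.

The map $Z=1\otimes\Omega-\Delta(\Omega_L)$ is a right $U$-linear endomorphism of the complex $\wedge^\bullet\otimes U$. We construct right $U$-linear maps $H_k:\wedge^k\otimes U\to\wedge^{k+1}\otimes U$ with
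\[
Z=\eth H+H\eth ,
\]
whose matrix entries lie in $U_{\le2}$ and have degree $-1$. For $k=0$ this is the choice of $\Omega_L$. For $k\ge1$ and $\xi\in\wedge^k$, the element $(Z-H_{k-1}\eth)(\xi\otimes1)$ is a cycle of degree $0$ in the complex $\wedge^\bullet\otimes U_{\le2}$. It is therefore the boundary of an element of degree $-1$ in that complex, which we take as $H_k(\xi\otimes1)$.

The entries of $H$ and $H^*$ contain at most three letters $E_\times,F_\times$. Apply the identity to a unit vector $\psi\in M_\lambda$ and use \eqref{order}:
\[
c\ell^4-C\le|\langle\eth^*\psi,H\psi\rangle|+|\langle H^*\psi,\eth\psi\rangle|\le C\ell^3\|\DD\psi\| .
\]
Here we used $\|\DD\psi\|^2=\|\eth\psi\|^2+\|\eth^*\psi\|^2$. Thus $|\DD|\ge c\ell$ on $M_\lambda$ for large $\ell$.
\end{proof}

\section{Dimension spectrum}\label{s:dim}

In this section $X$ is spherical and $P$ is any elliptic operator, of order $\omega$.

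\subsection{Tame functions of the highest weight}

Let $\beta_1,\dots,\beta_N$ be the positive roots. For $\bc\in\Z^N$ and $\beta\in\PP$, put
\[
\wp_\bc(\beta)=\sum_{\bn\in\N^N,\ \sum n_i\beta_i=\beta}q^{\bc\cdot\bn}.
\]
For each hyperplane spanned by roots, choose an integral linear form that defines it, and call it a \emph{wall form}. We need the following version of Brion's formula \cite{BV,SV}.
\begin{itemize}
\item[(B)] There is an integer $e\ge1$, independent of $\bc$, with the following property. Consider a subset of $\PP$ on which the class modulo $e\PP$ and the signs ($+$, $0$ or $-$) of all wall forms are fixed. On it, $\wp_\bc$ is a finite sum of terms $p(\beta)q^{l(\beta)}$, where $p$ is a polynomial of degree at most $N$ and $l$ is a linear form that is integral on $e\PP$.
\end{itemize}
For generic real $\bc$ the terms come from the vertices of the polytope of summation and the $p$ are constant. The polynomials appear when one passes to the limit in $\bc$.

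Cut the dominant chamber into rational simplicial cones, on each of which the following functions of $\lambda$ do not change sign: the wall forms evaluated at $w\lambda$, and the forms $(\rho,w\lambda-w'\lambda)$, for $w,w'\in\WW$. On each ray of this subdivision choose $\mu\in e\PP$, $\mu\neq0$, with $(\mu,\PP)\subset\Z$ and $(\mu,\omega)\in\Z$. Let $b$ be the least common multiple of the positive integers $(\mu,\omega)$, and put
\[
\LL=\frac1b\Big(\Z+\frac{2\pi i}{\log q}\Z\Big).
\]
These choices depend only on $G$ and $\omega$.

The set $\PP_+$ is now a finite disjoint union of \emph{cells}
\[
\{\lambda_0+k_1\mu_1+\dots+k_m\mu_m:\ k\in\N^m\},\qquad m\le r,
\]
where $\mu_1,\dots,\mu_m$ span one of the cones. We compactify each cell to $(\N\cup\{\infty\})^m$ and call $Y$ the resulting compactification of $\PP_+$. A point of $Y$ has a basis of neighbourhoods, called \emph{boxes}, in which its finite coordinates are kept fixed and the others exceed a threshold. The latter are the \emph{free} coordinates. From now on $k$ denotes the family of free coordinates, and $y_i=q^{k_i}$.

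\begin{definition}
A function on $\PP_+$ is \emph{tame of degree at most $d$} if every point of $Y$ has a box on which the function is a polynomial in $k$ of degree at most $d$, whose coefficients are convergent power series in $y$ divided by monomials in $y$.
\end{definition}

This is a local notion. Call an affine function $m(\lambda)$ \emph{monotone} if on each cell its slopes in the directions $\mu_i$ are integers, all $\ge0$ or all $\le0$. At a given point of $Y$, such a function is either locally constant or tends to $\pm\infty$. Consequently, on a small box,
\begin{equation}\label{unit}
\text{either }q^m=1\text{ identically, or }(1-q^m)^{-1}\text{ is tame of degree }0.
\end{equation}
For fixed $\nu$, the condition $\lambda+\nu\in\PP_+$ is locally constant on $Y$ for the same reason.

\subsection{Traces on the isotypic components}

Traces on weight spaces can be computed on Verma modules, as in the theory of trace functions \cite{EV}.

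\begin{lemma}\label{l:weight}
Let $u\in U$ have weight zero. There are finitely many triples $(\gamma,\bc,\kappa)\in\C\times\Z^N\times\PP$ such that, for all $\lambda\in\PP_+$ and $\nu\in\PP$,
\begin{equation}\label{weight}
\Tr\big(u\,|\,V_\lambda[\nu]\big)=\sum_{w\in\WW}\sgn(w)\sum_{(\gamma,\bc,\kappa)}\gamma\,q^{(\kappa,w\cdot\lambda)}\,\wp_\bc(w\cdot\lambda-\nu).
\end{equation}
\end{lemma}

\begin{proof}
By Weyl's character formula, $V_\lambda$ is the alternating sum of the Verma modules of highest weights $w\cdot\lambda$ in the Grothendieck group. The trace of $u$ on a weight space is additive in exact sequences. On a Verma module we compute it in the Poincar\'e--Birkhoff--Witt basis, using Lemma A of the Appendix.
\end{proof}

The next proposition is the point where sphericity enters.

\begin{prop}\label{p:inv}
Let $Q\in\Diff^G$ and $\nu\in\PP$. Every point of $Y$ has a box on which $\Tr(Q\,|\,M_{\lambda+\nu})$ is a Laurent polynomial in $y$.
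\end{prop}

\begin{proof}
We may assume that $\lambda+\nu$ is dominant near the point. Since $Q$ commutes with $U_L$, Weyl's character formula for $L$ gives
\[
\Tr(Q\,|\,M_{\lambda+\nu})=\sum_{w\in\WW_L}\sgn(w)\Tr\big(Q\,|\,(W\otimes V_{\lambda+\nu})[\rho_L-w\rho_L]\big).
\]
The right side is a finite sum of traces of the form \eqref{weight}, with fixed elements of $U$ and fixed weight spaces. On a small box, the argument of each $\wp_\bc$ has a fixed class modulo $e\PP$, and the wall forms have fixed signs on it. By (B), the trace is a polynomial in $k,y,y^{-1}$ of degree at most $N$ in $k$. It remains to show that $k$ does not occur.

Put $d=\dim W$. The bound $N$ does not depend on $Q$, so on a smaller box it holds for the traces of all $Q^j$ with $j\le(N+1)d$. By \eqref{S} we can add zeros to the eigenvalues of $Q$ to obtain exactly $d$ numbers. Newton's identities then express the characteristic polynomials $\chi_1$ of $Q$ and $\chi_2$ of $Q^{N+1}$ as monic polynomials of degree $d$ with coefficients in $\C[k,y,y^{-1}]$. The $j$-th coefficient of $\chi_2$ has degree at most $jN$ in $k$.

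The roots of $\chi_2$ are the $(N+1)$-th powers of the roots of $\chi_1$. This is a system of polynomial identities between the coefficients. The functions $k_i$ and $y_i$ on a box are algebraically independent, so the identities hold for independent complex values of $k$ and $y$. Fix $y$ and let $|k|\to\infty$. The roots of $\chi_2$ are $O(|k|^N)$, so those of $\chi_1$ are $O(|k|^{N/(N+1)})$. Their sum is a polynomial in $k$ of sublinear growth, hence is independent of $k$.
\end{proof}

For an operator which is not invariant, averaging computes the quantum trace but not the ordinary one. We recover the ordinary trace by interpolation.

\begin{prop}\label{p:diff}
For $B\in\Diff$, the function $\Tr(B\Pi_\lambda)$ is tame of degree at most $N$.
\end{prop}

\begin{proof}
\emph{Step 1: averaging.} Let $U$ act on $\Diff$ by $x\cdot B=R_{S(x_{(2)})}BR_{x_{(1)}}$. It sends $T\otimes au$ to $T\otimes(R_{S(x)}a)u$. The action is therefore locally finite, and the projection on the invariants is
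\[
\mathbb E(T\otimes au)=h(a)\,T\otimes u .
\]
This projection maps $\Diff$ into $\Diff^G$. Take the partial trace of $\Pi_\lambda B\Pi_\lambda$ over $M_\lambda$ and transpose it, to obtain $B_\lambda\in\End V_\lambda$. The map $B\mapsto B_\lambda$ intertwines the above action with $\ad$, and $\Tr(B\Pi_\lambda)=\Tr B_\lambda$. By the last assertion of (U2),
\begin{equation}\label{qtrace}
\Tr(B_\lambda K)=\Tr(K\,|\,V_\lambda)\,\Tr(\mathbb EB\,|\,M_\lambda).
\end{equation}
The first factor is the quantum dimension, which is a Laurent polynomial in $y$. By Proposition \ref{p:inv}, \eqref{qtrace} is tame of degree $0$.

\emph{Step 2: higher powers of $K$.} Since $K\in U^{\rm fin}$, we can write $\ad(S^{-1}x)K=\sum_ic_i(x)u_i$, with finitely many $c_i\in\OO$ and $u_i\in U$. The identity $Kx=x_{(2)}\ad(S^{-1}x_{(1)})K$ gives $R_K=\sum_ic_iu_i$. Thus $R_K\in\Diff$. Applying \eqref{qtrace} to $R_K^{j-1}B$, we find that $\Tr(B_\lambda K^j)$ is tame of degree $0$ for every $j\ge1$. In other words, the Laurent polynomial
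\[
g_\lambda(z)=\sum_\nu\Tr\big(B_\lambda\,|\,V_\lambda[\nu]\big)\,z^{-(2\rho,\nu)},
\]
formed with the diagonal blocks of $B_\lambda$, has tame values of degree $0$ at $z=q,q^2,\dots$. We want its value at $z=1$.

\emph{Step 3: few monomials.} The $\ad$-types of $B_\lambda$ lie in a finite set independent of $\lambda$. By (U2), there is a finite-dimensional subspace of $U$ whose image in $\End V_\lambda$ contains $B_\lambda$ for every $\lambda$. By \eqref{weight}, $g_\lambda(z)$ is therefore a linear combination of the functions
\[
z^{-(2\rho,w\cdot\lambda)}\prod_{i=1}^N\big(1-q^{c_i}z^{(2\rho,\beta_i)}\big)^{-1},
\]
with $\bc$ in a fixed finite set. Let $\delta(z)$ be the least common multiple of the denominators. It vanishes at $z=1$ to some order $o\le N$, and
\[
\delta(z)g_\lambda(z)=\sum_{a=1}^pt_a(\lambda)\,z^{m_a(\lambda)} .
\]
Here $p$ is fixed and each $m_a(\lambda)$ is $-(2\rho,w\lambda)$ plus a constant, for some $w$.

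\emph{Step 4: interpolation.} The differences $m_a-m_{a'}$ are monotone. On a small box we merge the exponents that coincide, and the remaining ones are then everywhere distinct. Setting $z=q,\dots,q^p$ gives a Vandermonde system for the $t_a$. By \eqref{unit}, the inverse of its determinant is tame of degree $0$. So each $t_a$ is tame of degree $0$. Finally,
\[
g_\lambda(1)=\frac1{\delta^{(o)}(1)}\sum_at_a\,m_a(m_a-1)\cdots(m_a-o+1)
\]
is tame of degree at most $o\le N$.
\end{proof}

\begin{prop}\label{p:word}
For $B_0,\dots,B_m\in\Diff$ and $\nu_1,\dots,\nu_m\in\PP$, the function
\[
\Tr\big(B_0\Pi_{\lambda+\nu_1}B_1\cdots\Pi_{\lambda+\nu_m}B_m\Pi_\lambda\big)
\]
is tame of degree at most $N$.
\end{prop}

\begin{proof}
Work near a point of $Y$. Since the $B_j$ are banded, only the components of index $\lambda+\nu$ matter, with $\nu$ in a finite set $\mathcal N$. We discard those $\nu$ for which $\lambda+\nu$ is not dominant. By Proposition \ref{p:diff}, it suffices to write each $\Pi_{\lambda+\nu}$, on the sum of these components, as a combination of fixed central elements with coefficients that are tame of degree $0$.

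Choose a regular dominant weight $\kappa$ such that the numbers $(\nu,\kappa)$, $\nu\in\mathcal N$, are distinct. Put $x_{\nu,w}=q^{-2(\lambda+\nu+\rho,w\kappa)}$. By (U1), there is a linear map $f\mapsto z_f$ from polynomials to the centre such that $z_f$ acts on $V_{\lambda+\nu}$ by $\sum_wf(x_{\nu,w})$. Each ratio $x_{\nu',w}/x_{\nu,1}$ is $q$ raised to a monotone function, because $(\mu_i,\kappa-w\kappa)\ge0$. On a small box define
\[
f_\nu(x)=\prod\frac{x-x_{\nu',w}}{x_{\nu,1}-x_{\nu',w}},
\]
the product being over the pairs $(\nu',w)$ with $x_{\nu',w}\ne x_{\nu,1}$. By \eqref{unit}, its coefficients are tame of degree $0$.

The element $z_{f_\nu}$ acts on $V_{\lambda+\nu'}$ by the number of $w$ with $x_{\nu',w}=x_{\nu,1}$, which is constant on the box. For $w\ne1$ we have $x_{\nu',w}<x_{\nu',1}$. So this number is $1$ if $\nu'=\nu$, and it is $0$ if $(\nu',\kappa)<(\nu,\kappa)$. Inverting this constant unitriangular matrix gives the projections.
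\end{proof}

\subsection{The zeta-functions}

\begin{lemma}\label{l:res}
Fix a point of $Y$ with a free coordinate, and a finite set of $\nu\in\PP$. There are a small box, a polydisc around $y=0$, and a closed contour $\mathcal C$ in $\{\Re z>0\}$ with the following properties. The contour surrounds the spectrum of $\widehat P=q^{2(\lambda,\omega)}P^2$ on each $M_{\lambda+\nu}$, and for $z\in\mathcal C$,
\[
(z-\widehat P)^{-1}\Pi_{\lambda+\nu}=\sum_{j<\dim W}r_{\nu,j}(z,y)\,\widehat P^{\,j}\,\Pi_{\lambda+\nu}.
\]
The functions $r_{\nu,j}$ are continuous, bounded, and holomorphic in $y$ on the polydisc.
\end{lemma}

\begin{proof}
By ellipticity, on a small box these spectra lie in a fixed interval $J\subset(0,\infty)$. By Proposition \ref{p:inv}, the traces of the powers of $\widehat P$ on $M_{\lambda+\nu}$ are Laurent polynomials in $y$. They are bounded on the box, so they are polynomials. In particular $\dim M_{\lambda+\nu}$ is constant on a smaller box, and the characteristic polynomial $\chi(z,y)$ of $\widehat P$ is a polynomial in $y$. By continuity, the roots of $\chi(\cdot,0)$ lie in $J$.

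Let $\mathcal C$ surround $J$. Then $\chi$ does not vanish on $\mathcal C$ for complex $y$ near $0$. Write $(\chi(z,y)-\chi(x,y))/(z-x)=\sum_j\chi_j(z,y)x^j$. The Cayley--Hamilton theorem gives the formula, with $r_{\nu,j}=\chi_j/\chi$.
\end{proof}

Call $F(s,\lambda)$ \emph{admissible} if near every point of $Y$ it is a finite sum of terms
\[
q^{s(\lambda,\omega)}\,\tau(\lambda)\,\phi(s,y),\qquad |\phi(s,y)|\le Ce^{C|\Re s|+\pi|\Im s|/4},
\]
where $\tau$ is tame of degree at most $N$, and $\phi$ is entire in $s$ and holomorphic in $y$ on a polydisc independent of $s$.

\begin{lemma}\label{l:sum}
If $F$ is admissible, then $Z(s)=\sum_\lambda F(s,\lambda)$ converges for large $\Re s$ and extends meromorphically to $\C$. Its poles lie in $\LL$ and have order at most $N+r$. For each $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{bound}
|Z(s)|\le Ce^{C|\Re s|+\pi|\Im s|/4}\quad\text{whenever }\operatorname{dist}(s,\LL)\ge\varepsilon .
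\end{equation}
\end{lemma}

\begin{proof}
Around each point of $Y$ take a box, with threshold $k_0$, so small that all the power series are bounded on the polydisc $|y_i|\le2q^{k_0}$. Finitely many of these boxes cover $Y$. Raising a threshold or freezing a free coordinate preserves the property, so we may assume that they are disjoint. On one of them write $k_i=k_0+l_i$ and $b_i=(\mu_i,\omega)$. Then $F$ is a finite sum of series
\[
\sum_{\bfm\ge\bfm_0}g_\bfm(s)\prod_il_i^{d_i}\,q^{l_i(sb_i+m_i)},\qquad
\sum_id_i\le N,\qquad |g_\bfm(s)|\le C\,2^{-|\bfm|}e^{C|\Re s|+\pi|\Im s|/4},
\]
with $g_\bfm$ entire. For large $\Re s$ we may sum over $l$ first.

The sum $\sum_{l\ge0}l^dx^l$ is a rational function of $x$ which is bounded at infinity, and its only pole is at $x=1$, of order $d+1$. Here $x=q^{sb_i+m_i}$. It equals $1$ only for $s\in\LL$, and it stays away from $1$, uniformly in $m_i$, when $\operatorname{dist}(s,\LL)\ge\varepsilon$. The series over $\bfm$ therefore converges locally uniformly off $\LL$ and satisfies \eqref{bound}. Its poles have order at most $\sum_i(d_i+1)\le N+r$.
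\end{proof}

\begin{theorem}\label{t:zeta}
Let $P$ be an elliptic operator on a spherical quantum flag manifold. For every $B\in\Psi$, the function $\zeta_B(s)=\Tr(B|P|^{-s})$ extends meromorphically to $\C$. Its poles lie in the lattice $\LL$, which does not depend on $B$, and have order at most $N+r$. It satisfies \eqref{bound}.
\end{theorem}

\begin{proof}
By Lemma \ref{l:sum}, it suffices to show that $\Tr(B|P|^{-s}\Pi_\lambda)$ is admissible. At an isolated point of $Y$ it is a finite combination of functions $\xi^{-s}$ with $\xi>0$, so there is nothing to prove. Near any other point, Cauchy's formula gives
\[
|P|^{-s}\,\Pi_{\lambda+\nu}=\frac{q^{s(\lambda,\omega)}}{2\pi i}\int_{\mathcal C}z^{-s/2}(z-\widehat P)^{-1}\,\Pi_{\lambda+\nu}\,dz ,
\]
and $|z^{-s/2}|\le e^{C|\Re s|+\pi|\Im s|/4}$ on $\mathcal C$.

We may assume that $B$ is a product of elements of $\Diff$ and of factors $|P|^{\pm1}$. Insert projections $\Pi_{\lambda+\nu}$ next to the latter; finitely many $\nu$ suffice. Apply Cauchy's formula and Lemma \ref{l:res} to each of these factors and to $|P|^{-s}$. Since $q^{(\lambda,\omega)}$ is a constant times a monomial in $y$, the remaining traces are tame by Proposition \ref{p:word}.
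\end{proof}

The triple of the Podle\'s sphere is not regular. For this reason \cite{EIS} defines the dimension spectrum as the set of poles of the $\zeta_B$, with $B$ a pseudodifferential operator of order zero. We follow that definition, with the bounded elements of $\Psi$ and without a real structure. For bounded $B$, the function $\zeta_B$ is holomorphic in $\Re s>0$. With Proposition \ref{p:ell} we obtain:

\begin{cor}\label{c:Sd}
On every irreducible quantum flag manifold, $(\A,\HH,\DD)$ has a discrete dimension spectrum, contained in $\LL\cap\{\Re s\le0\}$, with poles of order at most $N+r$.
\end{cor}

Summation of powers of $q$ over rational cones is also what makes $p$-adic zeta-functions rational \cite{Denef}, with $1/p$ in the place of $q$. This accounts for the vertical rows of poles, which were compared in \cite{EIS} with those of fractals.

\section{Heat kernel expansion}\label{s:heat}

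We now invert the Mellin transform, as in \cite{FGD,EIS}. The point is that \eqref{bound} is only exponential in $\Re s$, while $\Gamma(s)$ decays factorially as $\Re s\to-\infty$.

\begin{theorem}\label{t:heat}
Let $P$ be an elliptic operator on a spherical quantum flag manifold, and let $B\in\Psi$. There is $\sigma\ge0$, with $\sigma=0$ if $B$ is bounded, such that for every $t>0$,
\begin{equation}\label{exact}
\Tr\big(Be^{-t|P|}\big)=\sum_{s\in\LL,\ \Re s\le\sigma}\ \sum_{j=0}^{N+r}a_{s,j}\,t^{-s}\log^jt .
\end{equation}
The series converges absolutely, and
\begin{equation}\label{coef}
|a_{s,j}|\le\frac{C^{1+|\Re s|}}{\Gamma(1+|\Re s|)}\,e^{-|\Im s|/2}.
\end{equation}
This applies in particular to the twisted Dolbeault--Dirac operators of all irreducible quantum flag manifolds.
\end{theorem}

\begin{proof}
Let $\Pi_{\ker}$ be the projection on $\ker P$. For large $x$, the formula $e^{-u}=\frac1{2\pi i}\int_{\Re s=x}u^{-s}\Gamma(s)\,ds$ gives
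\begin{equation}\label{mellin}
\Tr\big(Be^{-t|P|}\big)=\Tr(B\Pi_{\ker})+\frac1{2\pi i}\int_{\Re s=x}t^{-s}\,\Gamma(s)\,\zeta_B(s)\,ds .
\end{equation}
All poles of the integrand lie in $\LL$.

We use the reflection formula and the inequality $|\Gamma(u+iv)|\ge\Gamma(u)(\cosh\pi v)^{-1/2}$, valid for $u\ge1/2$ \cite[5.6.7]{DLMF}. They give $|\Gamma(s)|\le Ce^{-\pi|\Im s|/2}/\Gamma(1-\Re s)$ for $\Re s\le1/2$, away from the integers. In the remaining strip we use Stirling's formula. Since $\pi/4>1/2$, Theorem \ref{t:zeta} yields
\begin{equation}\label{gz}
|\Gamma(s)\zeta_B(s)|\le\frac{C^{1+|\Re s|}}{\Gamma(1+|\Re s|)}\,e^{-|\Im s|/2}
\qquad\text{for }\Re s\le x,\ \operatorname{dist}(s,\LL)\ge\varepsilon .
\end{equation}

Move the contour to the line $\Re s=-(m+\frac12)/b$, through rectangles whose horizontal sides pass midway between the rows of $\LL$. By \eqref{gz}, the horizontal contributions tend to zero. For each fixed $t$, the integral over the new line also tends to zero as $m\to\infty$. The residues give \eqref{exact} with
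\[
a_{s_0,j}=\frac{(-1)^j}{j!}\,\underset{s=s_0}{\Res}\,(s-s_0)^j\,\Gamma(s)\,\zeta_B(s),
\]
except that $\Tr(B\Pi_{\ker})$ is added to $a_{0,0}$. Cauchy's estimate on circles of a small fixed radius turns \eqref{gz} into \eqref{coef}, which implies absolute convergence.
\end{proof}

\begin{remark}[About the oscillations]
Group the terms of \eqref{exact} with $\Re s=-m/b$. This gives $t^{m/b}\log^jt$ times a Fourier series in $\log t$, of period $b|\log q|$. By \eqref{coef} this series is real-analytic, and it obeys the bound stated in \eqref{intro}.
\end{remark}

\subsection{About the leading term}

Let $X$ be irreducible, and let $\varpi$ be the fundamental weight attached to $\alpha_\times$. The Hilbert polynomial of $X\subset\mathbb P(V_\varpi)$ is $\dim V_{k\varpi}=(\deg X/n!)\,k^n+O(k^{n-1})$. The next proof compares the low spectrum with the matrix algebra $\End V_{k\varpi}$, the familiar ``fuzzy'' version of $X$.

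\begin{theorem}\label{t:weyl}
The poles of $\Tr|\DD|^{-s}$ have order at most $2n$, and the pole at $0$ has order exactly $2n$. In the expansion \eqref{exact} of $\Tr e^{-t|\DD|}$ only $j\le2n$ occurs, and
\[
\Tr e^{-t|\DD|}=\dim W\,\Big(\frac{\deg X}{n!}\Big)^2\Big(\frac{\log t}{\log q_\theta}\Big)^{2n}+O\big(|\log t|^{2n-1}\big)\qquad(t\to0),
\]
where $\dim W=2^n\dim W_0$.
\end{theorem}

\begin{proof}
Put $\mathcal N(k)=\sum_{(\lambda,\theta^\vee)\le2k}\dim V_\lambda\dim M_\lambda$. This count is additive in $W$. To estimate it, suppose that $W^*$ is irreducible, with highest weight $\mu$. Then $\dim M_\lambda$ is the dimension of the space of $v\in V_\lambda[\mu]$ killed by the $E_i$ with $\alpha_i\in I$.

For large $k$, the multiplicity of $V_\lambda$ in $V_{k\varpi+\mu}\otimes V_{k\varpi}^*$ is the dimension of the subspace on which also $E_\times^{k+1}v=0$ \cite{PRV}. The extra condition is automatic if $(\lambda,\theta^\vee)\le2k-C$. The multiplicity is zero if $(\lambda,\theta^\vee)>2k+C$, because $(\varpi,\theta^\vee)=1$. Hence
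\[
\mathcal N(k-C)\le\dim V_{k\varpi+\mu}\,\dim V_{k\varpi}\le\mathcal N(k+C).
\]
By Weyl's dimension formula, $\dim V_{k\varpi+\mu}=\dim W\dim V_{k\varpi}+O(k^{n-1})$. So, for every $W$,
\begin{equation}\label{count}
\mathcal N(k)=\dim W\,(\deg X/n!)^2\,k^{2n}+O(k^{2n-1}).
\end{equation}
By Proposition \ref{p:ell}, the number of eigenvalues of $|\DD|$ below $\Lambda$ lies between the two values $\mathcal N(\log\Lambda/|\log q_\theta|\pm C)$. Integrating against $te^{-t\Lambda}d\Lambda$ gives the stated asymptotics.

For the poles, note that
\[
\Tr(|\DD|^{-s}\Pi_\lambda)=\dim V_\lambda\cdot q^{s(\lambda,\theta)/2}\phi(s,y),
\]
with $\phi$ as in the definition of admissibility. Consider a box with $m$ free coordinates on which $M_\lambda\ne0$. On it, $\dim V_\lambda$ is a polynomial with non-negative coefficients in the variables $l_i$ of Lemma \ref{l:sum}, say of degree $d$. The box contributes at least $ck^{m+d}$ to $\mathcal N(k)$, so $m+d\le2n$ by \eqref{count}. The proof of Lemma \ref{l:sum} bounds the order of its poles by $m+d$. Thus only $j\le2n$ occurs, and $j=2n$ occurs only at the poles of $\Gamma$. The asymptotics then forces a pole of order $2n$ at $0$.
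\end{proof}

This completes the proof of \eqref{intro}. Taking $B=|\DD|^{-m}$, we also see that the dimension spectrum contains $-\N$. For the Podle\'s sphere the leading term is $2\log^2t/\log^2q$, in agreement with \cite{EIS}. For the quantum Grassmannian of planes in $\C^4$, with trivial $W_0$, it is $\frac19(\log t/\log q)^8$.

\subsection{About unbounded multiplicities}

Exponential growth of the spectrum, invariance and ellipticity are not enough for Theorems \ref{t:zeta} and \ref{t:heat}. Take the homogeneous space $SU_q(2)$ itself. The multiplicity spaces are then the simple $U$-modules $\C^m$, $m\ge1$, and \eqref{S} fails.

\begin{prop}\label{p:counter}
Let $G=SU(2)$ and $0<\sigma<1$. There is a selfadjoint $P\in U$, with $cq^{-m}\le P\le Cq^{-m}$ on $\C^m$, whose zeta-function on $L^2(SU_q(2))$ is meromorphic in $\Re s>-\sigma$ and singular at $s=-\sigma$.
\end{prop}

For irrational $\sigma$, the heat trace of $P$ therefore has no expansion of the form \eqref{exact}, for any $b$.

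\begin{proof}
Put $u_k=1-q^{2k}$ for $k\ge1$, and $u_k=0$ for $k\le0$. A multiple of $K_{-\rho}E+E^*K_{-\rho}$ acts on $\C^m$ as $q^{-m/2}J_m$. Here $J_m$ is the Jacobi matrix with zero diagonal and off-diagonal entries $(u_ku_{m-k})^{1/2}$, so $\|J_m\|\le2$. By (U1), $q^m+q^{-m}$ is the eigenvalue of a central element. Put $v=q^{\sigma/2}$ and $a=(v+v^{-1})^2>4$, and take
\[
P=a(q^m+q^{-m})-q^{-m}J_m^2 .
\]
Up to a function holomorphic in $\Re s>-2$, its zeta-function is
\begin{equation}\label{zc}
\sum_mm\,q^{ms}\Tr(a-J_m^2)^{-s}
=a^{-s}\sum_mm\,q^{ms}\sum_{p\ge0}\frac{\Gamma(s+p)}{p!\,\Gamma(s)}\,a^{-p}\Tr J_m^{2p}.
\end{equation}

For $p\ge1$, $\Tr J_m^{2p}$ is a sum over the $\binom{2p}p$ closed walks of length $2p$ from the origin of $\Z$, and over their translates. Label the edge $\{k,k+1\}$ by $k$. Suppose that a walk covers $\ell$ edges and is translated so that the lowest one is $j$. Its weight is $U_jU_j'$, where $U_j$ and $U'_j$ are the products of $u_k$ and of $u_{m-k}$ over its $p$ upward steps. With $x_+=\max(x,0)$, we have
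\[
0\le1-U_j\le p\,q^{2j_+},\qquad 0\le1-U'_j\le p\,q^{2(m+1-\ell-j)_+}.
\]
Write $U_jU_j'=(U_j+U_j'-1)+(1-U_j)(1-U_j')$ and sum over $j\in\Z$.

The first term gives $m$ plus a number that is $O(p)$ and independent of $m$. Since $a>4$, the contribution of these terms to \eqref{zc}, together with that of $p=0$, is meromorphic with poles only on $\Re s=0$.

The second term gives a non-negative number, which is at least $1$ if $\ell>m$ and is always at most $Cp^2(m+p)q^{2(m-\ell)_+}$. Let $r_{p,m}$ be its sum over all walks. By the reflection principle and a cyclic shift, the number of walks covering at least $\ell$ edges lies between $\binom{2p}{p+\ell}$ and $2p\binom{2p}{p+\ell}$. Also
\[
\sum_pa^{-p}\binom{2p}{p+\ell}=\frac{v^{2\ell}}{\sqrt{1-4/a}} .
\]
We absorb powers of $p$ by changing $a$ slightly, and use $v>q$. This gives, for every real $s$,
\begin{equation}\label{rate}
\sum_pp^{s-1}a^{-p}r_{p,m}=v^{2m+o(m)}\qquad(m\to\infty).
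\end{equation}
By Euler's beta integral, the contribution of the $r_{p,m}$ to \eqref{zc} is
\[
\frac{\sin\pi s}\pi\sum_{m,p\ge1}m\,a^{-p}r_{p,m}\int_0^1x^{p-1}\Big(\frac{q^mx}{a(1-x)}\Big)^sdx .
\]
The double sum is the Mellin transform of a positive measure. By \eqref{rate}, it converges for $-\sigma<s<1$ and diverges for $-1<s<-\sigma$. By Landau's theorem \cite[Ch.~II, \S5]{Widder}, it is singular at $-\sigma$.
\end{proof}

\section{Spectral action}\label{s:action}

We return to an elliptic operator $P$ on a spherical quantum flag manifold. Our cut-off functions are Laplace transforms, as in \cite{EIS}:
\[
f(x)=\int_0^\infty e^{-ux}\,d\varphi(u),\qquad
\int_0^\infty(1+|\log u|)^{N+r}e^{cu}\,d|\varphi|(u)<\infty\ \text{ for all }c>0,
\]
where $\varphi$ is a signed measure on $(0,\infty)$. Put $f_{s,k}=\int u^{-s}\log^ku\,d\varphi(u)$.

\subsection{Spectral action computation}

\begin{theorem}\label{t:action}
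Let $a_{s,j}$ be the coefficients of \eqref{exact} for $B=1$. For every $\Lambda>0$,
\begin{equation}\label{action}
\Tr f(|P|/\Lambda)=\sum_{s\in\LL,\ \Re s\le0}\ \sum_{j=0}^{N+r}a_{s,j}\sum_{k=0}^j\binom jk f_{s,k}\,(-\log\Lambda)^{j-k}\Lambda^s ,
\end{equation}
and the series converges absolutely.
\end{theorem}

\begin{proof}
By \eqref{coef}, the sum of the absolute values of the terms of \eqref{exact} is at most $C(1+|\log t|)^{N+r}e^{Ct}$. So we may put $t=u/\Lambda$ and integrate term by term against $\varphi$.
\end{proof}

\subsection{On the fluctuations of the spectral action}

Let $A\in\Diff$ be bounded and symmetric, and put $P_A=P+A$. For $P=\DD$, this covers every selfadjoint one-form $A=\sum_ia_i[\DD,b_i]$, with no condition of smallness. The operator $P_A$ is in general not invariant.

\begin{theorem}\label{t:fluct}
The function $\Tr|P_A|^{-s}$ extends meromorphically to $\C$, with poles in $\LL\cap\{\Re s\le0\}$ of order at most $N+r$. The heat trace $\Tr e^{-t|P_A|}$ as $t\to0$, and the spectral action $\Tr f(|P_A|/\Lambda)$ as $\Lambda\to\infty$, have asymptotic expansions to all orders, of the forms \eqref{exact} and \eqref{action}. The coefficients $a_{s,j}$ with $\Re s>-1$ do not depend on $A$.
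\end{theorem}

\begin{proof}
Put $\Xi=P_A^2-P^2=PA+AP+A^2\in\Diff$. Since $A$ is bounded and banded and $P$ is elliptic, $A$ preserves the domain of $P$ and $\Xi(1+|P|)^{-1}$ is bounded. The eigenvalues of $|P_A|$ and $|P|$, arranged in increasing order, differ by at most $\|A\|$. In particular $|P_A|^{-s}$ is trace-class for $\Re s>0$.

Choose $\delta>0$ below the non-zero eigenvalues of both $P^2$ and $P_A^2$. Put $\mathcal R=(z-P^2)^{-1}$ and $\mathcal R_A=(z-P_A^2)^{-1}$. On the line $\Re z=\delta$, both resolvents are bounded in trace norm, and $\|\Xi\mathcal R\|\le C(1+|z|)^{-1/2}$. For $\Re s>2$, integrating downwards along this line,
\[
\Tr|P_A|^{-s}=\frac1{2\pi i}\int z^{-s/2}\Tr\mathcal R_A\,dz,\qquad
\mathcal R_A=\sum_{j<m}\mathcal R(\Xi\mathcal R)^j+\mathcal R_A(\Xi\mathcal R)^m .
\]
The last term contributes a function that is holomorphic in $\Re s>2-m$, and is $O(e^{\pi|\Im s|/4})$ in closed vertical strips there.

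The $j$-th term contributes $\sum_\lambda F_j(s,\lambda)$, where
\[
F_j(s,\lambda)=\frac1{2\pi i}\int z^{-s/2}\Tr\big(\mathcal R(\Xi\mathcal R)^j\Pi_\lambda\big)\,dz .
\]
This trace is a rational function of $z$, so the line may be replaced by a closed contour in $\Re z>0$. At an isolated point of $Y$, this shows that $F_j$ is admissible. Near any other point, substitute $z=q^{-2(\lambda,\omega)}z'$, insert the projections $\Pi_{\lambda+\nu}$, and take $z'$ on the contour $\mathcal C$ of Lemma \ref{l:res}. That lemma and Proposition \ref{p:word} again show that $F_j$ is admissible.

We apply Lemma \ref{l:sum}. Since $m$ is arbitrary, this proves the first assertion, together with the bound $O(e^{\pi|\Im s|/4})$ in every vertical strip, away from $\LL$.

We can therefore move the contour in \eqref{mellin}, written for $P_A$, to any line $\Re s=-x$ that misses $\LL$. The sum of the residues converges absolutely, and the remainder is at most $C_xt^x$ for all $t>0$. This is the expansion of the heat trace. Integrating it against $\varphi$ gives that of the spectral action.

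Finally, the comparison of eigenvalues gives
\[
\big|\Tr e^{-t|P_A|}-\Tr e^{-t|P|}\big|\le\big(e^{t\|A\|}-1\big)\Tr e^{-t|P|}=O\big(t|\log t|^{N+r}\big)\qquad(t\to0).
\]
So the two expansions have the same terms with $\Re s>-1$.
\end{proof}

\section{Conclusions}

For every irreducible quantum flag manifold, every twisting bundle and every $0<q<1$, we have shown the following.
\begin{itemize}
\item The dimension spectrum exists and lies in a lattice.
\item The heat trace, the localized heat traces and the spectral action are equal to the sums of their expansions.
\item The leading term is a multiple of $\log^{\dim X}t$, where $\dim X$ is the real dimension, and its coefficient is proportional to $(\deg X)^2$. Although the metric dimension is zero, the heat trace thus records the dimension and the volume of the classical space.
\item The spectral action of every inner fluctuation has a complete expansion, whose terms of order larger than $\Lambda^{-1}$ (up to logarithms) do not depend on the fluctuation.
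\end{itemize}
The property responsible for the exact formula of \cite{EIS} is the boundedness of multiplicities. On a quantum flag manifold it is sufficient, for all elliptic operators at once, and Proposition \ref{p:counter} shows what can happen on a homogeneous space where it fails.

Some questions are left open. We have not proved that every non-spherical quantum flag manifold carries an elliptic operator without an exact formula. The integer $b$ comes from a subdivision of the Weyl chamber and need not be optimal, so we do not determine exactly which points of $\LL$ are poles. Finally, Theorem \ref{t:fluct} gives asymptotic expansions and makes no claim about their convergence.

\section*{Appendix}

Let $Z_1,\dots,Z_N\in U^-$ be Lusztig's root vectors for a reduced expression of the longest element of $\WW$, numbered so that $Z_i$ has weight $-\beta_i$. The vectors $Z^\bn v_\lambda=Z_1^{n_1}\cdots Z_N^{n_N}v_\lambda$ form a basis of the Verma module of highest weight $\lambda\in\PP$ \cite{Jan}. By the Levendorskii--Soibelman relations \cite{LS}, the ordered monomials in $Z_1,\dots,Z_j$ span a subalgebra $U_j$, and the monomials in the opposite order also form a basis of it. In particular, $U$ is a free right $U_j$-module with a basis containing $1$.

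\begin{applemma}
For each $u\in U$, the diagonal matrix element of $u$ at $Z^\bn v_\lambda$ is given, for all $\bn\in\N^N$ and $\lambda\in\PP$, by one finite linear combination of the functions $q^{\bc\cdot\bn+(\kappa,\lambda)}$, with $\bc\in\Z^N$ and $\kappa\in\PP$.
\end{applemma}

\begin{proof}
We first show that for every root vector $Z$ and every $u\in U$ there are finite expansions
\begin{equation}\label{comm}
uZ^n=\sum_{k\ge0}Z^{n-k}u_k(q^n),\qquad Z^nu=\sum_{k\ge0}u'_k(q^n)Z^{n-k}\qquad(n\in\N).
\end{equation}
Here $u_k$ and $u_k'$ are Laurent polynomials with coefficients in $U$, which vanish at $q^n$ when $n<k$.

The elements $u$ for which \eqref{comm} holds form a subalgebra. Each root vector is the image of some $F_i$ under an automorphism of $U$. So it is enough to take $Z=F_i$ and $u$ a generator. The claim is clear for $K_\kappa$, for $F_i$, and for $E_j$ with $j\ne i$. For $E_i$, it is the usual formula for $[E_i,F_i^n]$. For $F_j$ with $j\ne i$, it is the $q$-binomial expansion in iterated $q$-commutators of $F_i$ with $F_j$, which terminates by the Serre relation.

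Now use the first formula in \eqref{comm} to move $u$ to the right of $Z^\bn$, and apply it to $v_\lambda$. We obtain a finite sum of terms
\[
p(\bn,\lambda)\,Z^{\bn-\mathbf k}\,x\,v_\lambda ,
\]
where $\mathbf k\in\N^N$ and $x\in U^-$ are fixed. Each $p$ is a function of the required kind, and it vanishes unless $\bn-\mathbf k\in\N^N$.

It remains to reorder $Z^{\bn-\mathbf k}x$. We show by induction on $j$ that, for $x\in U_j$, the product $Z_1^{n_1}\cdots Z_j^{n_j}x$ is a finite sum of ordered monomials, with exponents shifted by fixed amounts and coefficients that are Laurent polynomials in the $q^{n_i}$. Apply a right $U_j$-linear projection $U\to U_j$ to the second formula in \eqref{comm}, with $Z=Z_j$ and $u=x$. This shows that the $u_k'$ can be taken with coefficients in $U_j$. Expand these coefficients as $\sum_lx_lZ_j^l$, with $x_l\in U_{j-1}$, and apply the induction hypothesis to $Z_1^{n_1}\cdots Z_{j-1}^{n_{j-1}}x_l$. This completes the induction.

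Collecting the terms whose total shift is zero proves the lemma.
\end{proof}

\end{document}
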